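\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\dist}{{\sf dist}}
\newcommand{\Bx}{\hfill\ensuremath{\Box}}
\def\br{{\mathbf r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{$t$-Pebbling in Fixed Diameter:\\ A Structural and Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In graph pebbling, a move spends two pebbles on one vertex to put one pebble
on an adjacent vertex. The $t$-pebbling number $\pi_t(G)$ is the least number
of pebbles which, however they are arranged, can bring $t$ pebbles to any
prescribed vertex. An $n$-vertex graph of diameter two has
$\pi_t(G)\le n+4t-3$, and its pebbling number can be computed in polynomial
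time.

We extend both facts to every diameter $d$, assuming connectivity of order
$2^{d/2}/d$. Under this assumption, every distribution of at least $n$ pebbles
that fails to reach a target has exactly one pebble on all but $2^{O(d)}t$
vertices. It follows that $\pi_t(G)\le n+2^{O(d)}t$, and that $\pi_t(G)$ can
be computed in polynomial time for fixed $d$ and $t$. This connectivity is
roughly the square root of the amount known to be necessary to force
$\pi_1(G)=n$.

The threshold is best possible, up to an absolute constant factor, for both
conclusions. Below it, $\pi_t(G)-n$ can be linear in $n$, and $\pi_t(G)$ is
NP-hard even to approximate.

Finally, we determine up to an absolute constant factor the largest
$t$-pebbling number of a large $k$-connected graph of diameter at most $d$, for
all $k$ and $d$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite connected graph with $n\ge2$ vertices. A
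\emph{distribution} is a function $D:V\to\mathbb N$ recording the number of
pebbles on each vertex. For a function $g$ on $V$ and a set $B\subseteq V$, we
write $g(B)=\sum_{v\in B}g(v)$ and $|g|=g(V)$. The set of vertices outside $B$
with a neighbor in $B$ is $\partial B$, and $B^+=B\cup\partial B$. We write
$y^+$ for $\{y\}^+$.

\noindent\textbf{Definitions}: A \emph{pebbling move} deletes two pebbles from
a vertex and adds one pebble to a neighbor of that vertex. A distribution is
\emph{$t$-fold solvable} if, for every \emph{root} $\br\in V$, some sequence of
moves leaves at least $t$ pebbles on $\br$. The \emph{$t$-pebbling number}
$\pi_t(G)$ is the least $N$ such that all distributions of $N$ pebbles are
$t$-fold solvable, and $\pi(G)=\pi_1(G)$. Always $\pi(G)\ge n$, and $G$ is
\emph{Class 0} if equality holds.

\noindent\textbf{Definition}: Let $z(D)$ be the number of unoccupied vertices
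of $D$. The \emph{potential} of $D$ (as in~\cite{AGHt}) is
$m(D)=\sum_v\lfloor D(v)/2\rfloor$.

An occupied vertex has at most $2\lfloor D(v)/2\rfloor+1$ pebbles, so
\begin{equation}\label{potential}
|D|-n+z(D)\le 2m(D).
\end{equation}

Herscovici, Hester, and Hurlbert~\cite{HHH} proved that
$\pi_t(G)\le n+4t-3$ in diameter two, gave an $O(n^4)$ algorithm for $\pi(G)$
in that case, and raised the problem of extending their methods to larger
diameter. Some further hypothesis is needed, since $\pi(G)$ can be about $3n/2$
already in diameter three~\cite{Bukh}. We show that connectivity of order
$2^{d/2}/d$ is the right hypothesis in diameter $d$.

The paper is arranged as follows. Our main result is Theorem~\ref{main}. It
says that if $G$ has diameter at most $d$ and connectivity at least
$2^{e+17}/e$, where $e=\lceil d/2\rceil$, then every distribution of at least
$n$ pebbles that is not $t$-fold solvable satisfies
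\[ \sum_{v\in V}|D(v)-1|<2^{4d+40}\,t. \]
Hence $\pi_t(G)\le n+2^{4d+40}t$. From this we obtain, for fixed $d$ and $t$, a
polynomial time algorithm that computes $\pi_t(G)$ exactly for such graphs
(Theorem~\ref{algorithm}).

In Section~\ref{extensions} we turn to lower connectivity.
Theorem~\ref{extremal} shows that, for large $n$, the maximum $t$-pebbling
number of a $k$-connected graph of diameter at most $d$ is
\[ \Theta\left(1+\frac{2^{d/2}}{kd}\right)n, \]
with absolute implied constants. Theorem~\ref{hard} shows that approximating
$\pi_t(G)$ on these graphs is NP-hard when $k$ is at most a small constant
times $2^{d/2}/d$. Thus the size of $\pi_t(G)-n$ and the complexity of
computing it change at the same order of connectivity.

\section{$t$-Pebbling in Highly Connected Graphs}\label{high}

Section~\ref{prior} collects earlier results. In Section~\ref{routings} we
express part of pebbling as a flow problem, and in Section~\ref{gathering} we
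use this to collect scattered pebbles into large piles.
Section~\ref{domination} contains the central estimate, which moves a fixed
fraction of the potential over a distance $e$. The main theorem is proved in
Section~\ref{diameter}, and the algorithm is given in Section~\ref{algos}.

\subsection{Diameter and Connectivity}\label{prior}

Pachter, Snevily, and Voxman~\cite{PSV} showed that $\pi(G)\le n+1$ in diameter
two. This was extended to $t$-pebbling in~\cite{HHH}, where the algorithm of
Bekmetjev and Cusack~\cite{BC} was also improved.

\begin{theorem}[Herscovici \emph{et al.}~\cite{HHH}]\label{diam2}
If $G$ has diameter two, then $\pi_t(G)\le n+4t-3$, and $\pi(G)$ can be found
in $O(n^4)$ time.
\end{theorem}

For larger diameter, Bukh~\cite{Bukh} constructed graphs whose pebbling number
is about $\frac{2^e-1}{e}n$, where $e=\lceil d/2\rceil$. Postle, building on
Chan and Godbole~\cite{CG}, obtained a matching upper bound from distance
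dominating sets.

\begin{theorem}[Postle~\cite{Postle}]\label{postle}
Fix $d$ and let $e=\lceil d/2\rceil$. If $G$ has diameter $d$, then
$\pi_t(G)\le\frac{2^e-1}{e}n+O(t+\sqrt{n\ln n})$. For odd $d$ the error term is
$O(t)$.
\end{theorem}

Clarke, Hochberg, and Hurlbert~\cite{CHH} conjectured that enough connectivity
forces a graph of diameter $d$ into Class 0, and showed that $\Omega(2^d/d)$ is
necessary. Their conjecture was confirmed in~\cite{CHKT}.

\begin{theorem}[Czygrinow \emph{et al.}~\cite{CHKT}]\label{chkt}
A graph of diameter at most $d$ and connectivity at least $2^{2d+3}$ is
Class 0.
\end{theorem}

For large $d$, our hypothesis lies far below the lower bound of~\cite{CHH}, so
it admits graphs that are not Class 0. Alc\'on, Gutierrez, and
Hurlbert~\cite{AGHt} found $\pi_t$ in terms of connectivity for graphs with a
universal vertex, and proposed larger diameter as a goal. In general, deciding
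whether $\pi(G)\le N$ is $\Pi_2^{\sf P}$-complete~\cite{MC}.

We borrow two ideas from this work. From~\cite{CHKT} we take the device of
sliding pebbles along occupied paths, treating small separators as unoccupied,
and counting disjoint paths by their ends. From~\cite{Bukh,CG,Postle} we take
the use of dominating sets, and of balls whose radius is half the diameter.

\subsection{Routings}\label{routings}

We regard a move as one pebble, the \emph{traveler}, crossing an edge, while
another pebble, the \emph{toll}, is lost at the vertex it leaves.

\noindent\textbf{Definitions}: A \emph{network} is a pair of functions
$s,c:V\to\mathbb N$ with $s\le c$, counting travelers and tolls. Its
\emph{support} is $\{v:c(v)\ge1\}$. Its \emph{restriction} to a set is obtained
by making $s$ and $c$ zero outside that set. The \emph{standard network} of $D$
has $s=\lfloor D/2\rfloor$ and $c=\lceil D/2\rceil$.

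We consider directed paths, possibly of length zero. A path \emph{leaves} each
of its vertices except the last. A \emph{routing} gives nonnegative weights to
paths so that, for every $v$, the paths starting at $v$ have total weight at
most $s(v)$, and the paths leaving $v$ have total weight at most $c(v)$. It
\emph{delivers} the function $a$, where $a(v)$ is the weight of the paths
ending at $v$. Let $\rho(X)$ be the largest total weight of a routing whose
paths all end in $X$, and put
\[ f(B)=s(B)+c(\partial B). \]

If each $v$ carries $s(v)+c(v)$ pebbles, then a routing with integer weights
can be carried out by pebbling moves, one path at a time. Only pebbles lying on
its paths are used.

\begin{lemma}\label{flows}
The following hold in every network.
\begin{enumerate}
\item The paths of a routing that meet $B$ have total weight at most $f(B)$.
\item $\rho(X)=\min\{f(B):B\supseteq X\}$, and $\rho$ is monotone and
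submodular.
\item The value $\rho(X)$ is attained with integer weights. Every integer-valued
function that can be delivered can be delivered with integer weights.
\end{enumerate}
\end{lemma}
\textbf{Proof}: A path meeting $B$ starts in $B$ or leaves a vertex of
$\partial B$, which gives the first part.

Split each $v$ into an arc from $v'$ to $v''$ of capacity $c(v)$. Join a source
to $v'$ with capacity $s(v)$, and join $v''$ to $u'$ with infinite capacity
whenever $u$ is adjacent to $v$. Routings are flows ending at the nodes $v'$.
The formula for $\rho$ and the third part are now the max-flow min-cut and
integrality theorems. The function $f(B)=s(B)-c(B)+c(B^+)$ is submodular.
Taking the union and intersection of two minimizing sets shows that $\rho$ is
submodular too.~\Bx

A routing with few paths can still exhaust the tolls on very many vertices,
since its paths may be long. The next lemma shows that, after rerouting, half
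of the capacity survives on a region that contains most of the travelers and
has small boundary.

\begin{lemma}\label{half}
Suppose that $a$ can be delivered in a network with support $U$. Then there is
a set $U'\subseteq U$ with
\[ s(U\setminus U')\le4|a| \qquad\mbox{and}\qquad |U\cap\partial U'|\le4|a|, \]
such that $a+a'/2$ can be delivered whenever $a'$ can be delivered in the
restriction to $U'$.
\end{lemma}
\textbf{Proof}: For a routing, let $\sigma(v)$ and $\lambda(v)$ be the weights
starting at $v$ and leaving $v$, respectively. Among the routings that deliver
$a$, choose one minimizing
\[ \Psi=\sum_v\max\{\lambda(v)-c(v)/2,\ 0\}^2. \]
Call $v\in U$ \emph{heavy} if $\lambda(v)>c(v)/2$, and \emph{light} otherwise.
Call a vertex with $s(v)>0$ \emph{spent} if $\sigma(v)>s(v)/2$, and
\emph{fresh} otherwise. Let $U_1$ be the set of vertices joined to a fresh
vertex by a path consisting entirely of light vertices. Let $H$ be the set of
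heavy vertices that are fresh or lie in $\partial U_1$.

We claim that no path $P$ of positive weight leaves two vertices of $H$.
Suppose that it leaves $v\in H$ and later $w\in H$. There is a path from a
fresh vertex to $w$ whose vertices other than $w$ are all light. Follow this
path, continue along $P$ from $w$, and shorten the resulting walk to a path
$P'$ with the same ends. Transfer a small weight $\delta$ from $P$ to $P'$. The
result is a routing that still delivers $a$. The value $\lambda(v)$ drops by
$\delta$, and $\lambda$ increases only at light vertices, by at most $\delta$.
So $\Psi$ loses a positive multiple of $\delta$ and gains only $O(\delta^2)$,
a contradiction.

It follows that $c(H)\le2\lambda(H)\le2|a|$, which bounds both $|H|$ and
$s(H)$. The set $S$ of spent vertices has $|S|\le s(S)\le2|a|$. Put
$U'=U_1\setminus S$. Every vertex of $U\cap\partial U'$, and every vertex
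outside $U'$ with $s(v)>0$, lies in $H\cup S$. This gives both inequalities.
On $U'$ our routing uses at most half of $s$ and half of $c$, so we may add to
it half of any routing of the restriction.~\Bx

\subsection{Gathering Pebbles}\label{gathering}

The next proposition says that a constant fraction of the potential can be
collected, all at once, into piles whose average size is proportional to the
connectivity.

\begin{proposition}\label{gather}
Let $G$ be $k$-connected, and let $D$ have potential $m$, with $k<z(D)\le3m$.
Let $U$ be the set of occupied vertices. Then there is a set $Y$ of at most
$7m/k$ vertices such that $\rho(U\cap Y^+)\ge m/8$ in the standard network of
$D$.
\end{proposition}

We first find a single pile.

\begin{lemma}\label{one pile}
Let $G$ be $k$-connected, and consider a network with support $U$, where
$|s|>0$ and $|V\setminus U|\ge k$. Then some vertex $y$ satisfies
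\[ \rho(U\cap y^+)\ge\min\left\{\frac k6,\ \frac{k|s|}{2|\partial U|}\right\}. \]
\end{lemma}
\textbf{Proof}: We may assume that $\rho(\{u\})\le k/6$ for all $u\in U$. Thus
each $u\in U$ lies in a set $A_u$ with $f(A_u)\le k/6$. Call $B$ \emph{tight}
if $f(B)=\rho(B)$. For tight $B$ we have
\[ f(B)\le f(B\cup A_u)\le f(B)+f(A_u)-c(A_u\cap\partial B), \]
and therefore
\begin{equation}\label{tight}
|U\cap A_u\cap\partial B|\le k/6.
\end{equation}

We build a chain of tight sets, starting from $B_0=\emptyset$. As long as
$U\not\subseteq B_{i-1}^+$, choose $u_i\in U\setminus B_{i-1}^+$ to minimize
\[ g_i=\rho(B_{i-1}\cup\{u_i\})-\rho(B_{i-1}). \]
Then choose $B_i\supseteq B_{i-1}\cup\{u_i\}$ with
$f(B_i)=\rho(B_{i-1}\cup\{u_i\})$. This set is tight. The last set $B$ of the
chain has $U\subseteq B^+$, and $s\le c$, so $\sum_ig_i=f(B)\ge|s|$.

Let $F_i=(U\cap A_{u_i}\cap B_i)\setminus B_{i-1}^+$, which contains $u_i$. The
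set $\partial F_i$ is a cutset or contains $V\setminus U$, so it has at least
$k$ vertices. No vertex of $B_{i-1}$ is adjacent to $F_i$. Hence every vertex
of $U\cap\partial F_i$ lies in one of
\[ \partial A_{u_i},\qquad A_{u_i}\cap\partial B_i,\qquad
A_{u_i}\cap\partial B_{i-1}. \]
By the choice of $A_{u_i}$ and by~(\ref{tight}), each of these sets contains at
most $k/6$ vertices of $U$. So at least $k/2$ vertices of $\partial F_i$ lie in
$\partial U$.

Fix $y\in\partial U$. For each $i$ with $y\in\partial F_i$, choose a neighbor
$w_i\in F_i$ of $y$, and list these in increasing order of $i$. The vertices
listed before $w_i$ lie in $B_{i-1}$. By submodularity and the choice of $u_i$,
adding $w_i$ to them increases $\rho$ by at least
$\rho(B_{i-1}\cup\{w_i\})-\rho(B_{i-1})\ge g_i$. Thus
\[ \sum_{y\in\partial U}\rho(U\cap y^+)\ \ge\
\sum_ig_i\,|\partial F_i\cap\partial U|\ \ge\ \frac{k|s|}2, \]
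and the lemma follows by averaging.~\Bx

\noindent\textbf{Proof of Proposition~\ref{gather}}: Start with
$Y=\emptyset$. Suppose that $\rho(U\cap Y^+)<m/8$, and apply Lemma~\ref{half}
to the function delivered by a maximum routing into $U\cap Y^+$. We obtain $U'$
with $s(U')\ge m/2$ and $|\partial U'|\le3m+m/2\le4m$. Lemma~\ref{one pile},
applied to the restriction to $U'$, gives a vertex $y$ and a routing of weight
at least $k/16$ into $U'\cap y^+$. So adding $y$ to $Y$ increases
$\rho(U\cap Y^+)$ by at least $k/32$. We reach $m/8$ within
$\lceil4m/k\rceil$ steps, and this is at most $7m/k$ because $k<3m$.~\Bx

\subsection{A Domination-Based Bound}\label{domination}

\textbf{Definition}: The \emph{fractional distance-$e$ domination number}
$\gamma_e(G)$ is the least total weight of a nonnegative weighting of $V$ in
which every ball of radius $e$ has weight at least $1$.

\begin{theorem}\label{throughput}
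Let $e\ge1$, and let $G$ be $k$-connected with $k\ge2^{e+17}/e$. If $D$ has
potential $m$ and $k<z(D)\le3m$, then more than $m/(2^{2e+13}\gamma_e(G))$
pebbles can be moved to a single vertex.
\end{theorem}

The piles of Proposition~\ref{gather} need only have size about $2^e/e$, which
is too small to travel a distance $e$. However, each pile can reach a constant
fraction of the vertices along its route, and each of these vertices has $k$
disjoint paths to unoccupied vertices. Since there are few unoccupied vertices,
many such paths share their ends. The shared ends allow different piles to
combine partway along their routes.

\noindent\textbf{Proof of Theorem~\ref{throughput}}: Let $U$ and $Z$ be the
sets of occupied and unoccupied vertices, and write $\gamma=\gamma_e(G)\ge1$.
Take $Y$ from Proposition~\ref{gather}, together with an integer routing of at
least $m/8$ paths into $X=U\cap Y^+$. Stop each path at its first vertex in
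$X$. Assign to each $u\in X$ a \emph{center} in $Y\cap u^+$. The center of a
path is the center of its last vertex.

No path leaves $u\in X$, so $u$ has an unused toll. If $b\ge1$ travelers arrive
at $u$, we can therefore pass $\lfloor(b+1)/2\rfloor\ge b/2$ pebbles to its
center. Consequently, any $b$ of our paths bring at least $b/2$ pebbles to
their centers, using only pebbles that begin on those paths.

Sample $\lceil\gamma\rceil$ vertices independently, in proportion to an optimal
weighting for $\gamma_e(G)$. Each vertex is within distance $e$ of the sample
with probability at least $1-(1-1/\gamma)^{\lceil\gamma\rceil}>1/2$. So there
is a set $R$ with $|R|\le2\gamma$ such that at least $m/16$ of our paths have
their centers within distance $e$ of $R$. We keep only these paths and centers.
It suffices to move more than
\[ T=m/2^{2e+12} \]
pebbles in total onto $R$. Suppose that this is impossible.

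If $e\le100$, then $k\ge1310\cdot2^e$. We can put $m/32$ pebbles on at most
$7m/k$ centers, and from there move at least $m/2^{e+5}-7m/k>T$ pebbles onto
$R$. Hence $e>100$.

Let $I$ be the set of integers in $[e/5,4e/5]$, which we call \emph{levels}.
Let $\Delta$ be the power of two with $e/2<\Delta\le e$, and put
\[ q=2^{\max I},\qquad x=\frac{2^{e+3}}{\Delta},\qquad
\tau_h=\frac{2^{h+1}}{\Delta}\quad(h\in I). \]
Since $2^{e/5}\ge3e^2$, the numbers $x$ and $\tau_h$ are positive integers, and
\begin{equation}\label{parameters}
|I|\ge e/2,\qquad 3e^2q\le2^e,\qquad eq\le x\le\min\{2^e,\ k/2^{13}\}.
\end{equation}
The rest of the proof has three stages.

\medskip\noindent\emph{First stage: piles and stations.} For each center $y$
and level $h$, choose a vertex $w_{y,h}$ within distance $e-h$ of $y$ and
within distance $h$ of $R$. Let $W$ be the set of these vertices.
By~(\ref{parameters}), $|W|\le7me/k<m/(1000q)$. If $m/32$ pebbles could be
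moved onto $W$, then at least $m/(32q)-|W|>T$ could be moved onto $R$. So in
the standard network there is a set $B\supseteq W$ with $f(B)<m/32$.

Discard the paths that meet $B$. By Lemma~\ref{flows}, at least $m/32$ paths
remain. We use them to bring between $m/64$ and $m$ pebbles to the centers.
Divide these pebbles into \emph{piles} of exactly $x$ pebbles, each lying on a
single center. Fewer than $7mx/k\le m/128$ are left over, so the number $p$ of
piles satisfies
\begin{equation}\label{piles}
\frac m{2^{e+7}}\le\frac m{128x}\le p\le\frac mx.
\end{equation}
Each vertex of $U_0=(U\cap B)\setminus W$ still has a pebble of its own. Every
neighbor of $U_0\cup W$ lies in $U_0$ or in
\[ \Omega_0=Z\cup W\cup(U\cap\partial B), \]
and $|\Omega_0|\le3m+m/1000+m/32$.

A \emph{station} is a pair consisting of a pile and a level. If the pile is on
$y$ and the level is $h$, we say that the station is \emph{at} $w_{y,h}$.
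Several stations may be at the same vertex. For any $h\in I$, a pile can supply
$2\tau_h$ pebbles to each of its stations of level at least $h$, because
\[ \sum_{j\ge h}2\tau_h2^{e-j}\le4\tau_h2^{e-h}=x. \]
Define the \emph{level-$h$ network} by giving each station of level at least
$h$ exactly $\tau_h$ travelers and $\tau_h$ tolls, and giving each vertex of
$U_0$ one toll. Any integer routing in this network can be carried out with the
pebbles we now have.

\medskip\noindent\emph{Second stage: cells.} Fix a level $h$. Consider thefunctions that can be delivered in the level-$h$ network, are supported on
vertices of level-$h$ stations, and have all their values divisible by $2^h$.
Choose one, $a_h$, with $|a_h|$ largest. Each $2^h$ of its pebbles yield a
pebble on $R$, so $|a_h|\le2^hT$. Let $U_h'$ be the set given by
Lemma~\ref{half} for $a_h$.

For every $h$, discard each pile that has a station of level at least $h$
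outside $U'_h$. The number of piles discarded is at most
\[ \sum_{h\in I}4|a_h|\le8qT\le p/4. \]
Consider a surviving station of level $h$, at a vertex $w$. In the restriction
of the level-$h$ network to $U_h'$ we have $\rho(\{w\})<2^{h+1}$, by the
maximality of $a_h$. Choose a set $A\ni w$ with $f(A)<2^{h+1}$ in this
restriction.

Let $S$ be the union of the sets $U_0\cap\partial U'_h$ over all levels, and of
the sets $U_0\cap U_h'\cap\partial A$ over all surviving stations. Then
$|S|\le8qT+4pq$. By~(\ref{parameters}) and~(\ref{piles}), the set
$\Omega=\Omega_0\cup S$ therefore satisfies
\begin{equation}\label{boundary}
|\Omega|\le4m.
\end{equation}
The components of the graph induced by $U_0\setminus S$ are called
\emph{cells}. A station \emph{touches} a cell if its vertex has a neighbor in
that cell. We claim the following.
\begin{quote}
$(*)$ If a surviving station has level $h$, then fewer than $\Delta$ surviving
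stations of level at least $h$ touch a cell that it touches.
\end{quote}
Indeed, let $w$ and $A$ belong to the given station. We have
$w\in U'_h\cap A$, so by the definition of $S$ every cell it touches lies in
$U'_h\cap A$. A surviving station of level at least $h$ that touches such a
cell is at a vertex of $U'_h\cap A^+$, and so contributes $\tau_h$ to $f(A)$.
There are thus fewer than $2^{h+1}/\tau_h=\Delta$ of them.

Applying $(*)$ to a lowest-level surviving station that touches a given cell,
we see that every cell is touched by fewer than $\Delta$ surviving stations.

\medskip\noindent\emph{Third stage: relays.} More than $k$ vertices lie outside
the cells, since $|Z|>k$. By Menger's theorem, each surviving station has a
\emph{fan}: $k$ paths from its vertex to $k$ other vertices outside the cells,
disjoint except at their start, with all interior vertices in cells. Each of
these paths ends in $\Omega$. Its interior, if nonempty, lies in one cell,
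which the station touches.

We now work in rounds, each of which puts one pebble on $R$ and discards some
piles and cells. We maintain the property that the remaining piles are intact,
and that their stations touch only cells whose pebbles are unused. Suppose that
at least $p/2$ piles remain. Their stations have at least
\[ \frac p2\,|I|\,k\ \ge\ \frac m{256x}\cdot\frac e2\cdot\frac{2^{e+17}}e
\ =\ 32\Delta m \]
fan paths in all. For each $v\in\Omega$, order the paths ending at $v$ by
decreasing level, and call the first $3\Delta$ of them \emph{early} (all of
them, if there are fewer). By~(\ref{boundary}), at most $12\Delta m$ paths are
early. Hence some remaining station, of level $h$ and at a vertex $w$, has at
least $k/2\ge2^h$ paths that are not early. Choose $2^h$ of these, and call
them the \emph{return paths}.

Let $v$ be the end of a return path. The $3\Delta$ early paths at $v$ belong to
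distinct stations of level at least $h$. By $(*)$, we can select $2\Delta$ of
them whose stations touch none of the cells touched by the station at $w$. Do
this for each $v$, and give every selected path weight $1/\Delta$.

Each station starts selected paths of total weight at most
$2^h/\Delta\le\tau_h$. Each vertex of a cell lies on at most one fan path from
each station touching that cell, so it carries weight less than $1$. We
therefore have a routing that delivers $2$ to the end of every return path. It
lies in the part of the level-$h$ network formed by the stations and cells of
the selected paths. By Lemma~\ref{flows}, we can really place two pebbles on
each of these ends, using only those cells and the piles of those stations.

The cells of the return paths are still unused. So each end can send one
traveler back along its return path to $w$. This puts $2^h$ pebbles on $w$, and
hence one pebble on $R$.

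The round has used at most $2\Delta q$ piles and at most $(2\Delta+1)q$ cells.
Discard them, together with every pile that has a station touching one of these
cells. At most
\[ 2\Delta q+(2\Delta+1)q\Delta\le3e^2q\le2^e \]
piles are discarded. We began with at least $3p/4$ piles, so we can complete at
least $p/2^{e+2}\ge m/2^{2e+9}>T$ rounds. This contradiction finishes the
proof.~\Bx

\subsection{Graphs of Diameter $d$}\label{diameter}

We now remove the dependence on the domination number.

\begin{theorem}\label{main}
Let $G$ have diameter at most $d$ and connectivity at least $2^{e+17}/e$, where
$e=\lceil d/2\rceil$. If $|D|\ge n$ and $D$ is not $t$-fold solvable, then
\[ \sum_{v\in V}|D(v)-1|<2^{4d+40}\,t. \]
In particular, $\pi_t(G)\le n+2^{4d+40}t$.
\end{theorem}

If every ball of radius $e$ contains many unoccupied vertices, then these
vertices give a light fractional dominating set. Otherwise some ball is almost
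fully occupied, and the following lemma lets us treat it as a single root. The
\emph{excess} of a distribution $D$ on a set $A$ is
$\sum_{v\in A}\max\{D(v)-1,0\}$.

\begin{lemma}\label{ball}
Let $A$ be the ball of radius $e$ about a vertex $y$. If $A$ has at most $L$
unoccupied vertices, and the excess on $A$ is at least $2^e(L+Q)$, then $Q$
pebbles can be moved to $y$.
\end{lemma}
\textbf{Proof}: Take a breadth-first tree of $A$ rooted at $y$, and work from
its leaves upward. A vertex holding $b$ pebbles passes
$\lfloor b/2\rfloor\ge(b-1)/2$ of them to its parent. By induction, $y$ ends
with at least $\sum_{v\in A}(D(v)-1)2^{-\dist(v,y)}$ pebbles. The positive
terms total at least $L+Q$, and the negative terms total at least $-L$.~\Bx

\noindent\textbf{Proof of Theorem~\ref{main}}: Put $m=m(D)$ and
\[ k=\lceil2^{e+17}/e\rceil,\qquad Q=2^dt,\qquad L=2^{2e+18}Q,\qquad
M=2^e(L+Q). \]
Note that $k<L\le M$. No vertex can receive $Q$ pebbles, since $t$ could then
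be moved to any root. By~(\ref{potential}), $z(D)\le2m$.

Suppose that every ball of radius $e$ has at least $L$ unoccupied vertices.
Then $z(D)>k$, and giving weight $1/L$ to each unoccupied vertex shows that
$\gamma_e(G)\le2m/L$. Theorem~\ref{throughput} now moves more than
$L/2^{2e+14}\ge Q$ pebbles to one vertex, which is impossible.

So some ball $A$ of radius $e$ has fewer than $L$ unoccupied vertices.
Lemma~\ref{ball} has two consequences. First, the excess on $A$ is less than
$M$, so $A$ contributes less than $M$ to the potential. Second, we cannot add
$M+L$ pebbles to $A$ using only pebbles from outside $A$.

We claim that $m\le2^{3e+15}M$. We may assume that $m\ge4M$, and then $A\ne V$.
Form $G'$ by deleting $A$, adding a clique $K$ of $k+1$ new vertices, and
joining all of $K$ to all of $\partial A$. This graph is $k$-connected. Indeed,
after fewer than $k$ vertices are deleted, each remaining old vertex still has
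a path to $A$ in $G$, and hence a path to $K$ in $G'$. Fix $\br\in K$. Every
vertex of $G$ is within distance $d-e\le e$ of $A$. So every vertex of $G'$ is
within distance $e$ of $\br$, and $\gamma_e(G')=1$.

Let $D'$ agree with $D$ outside $A$ and be zero on $K$. Its potential $m'$
exceeds $m-M$, and
\[ k<z(D')\le2m+M\le3m'. \]
By Theorem~\ref{throughput}, some vertex of $G'$ can receive more than
$m'/2^{2e+13}$ pebbles. Hence $\br$ can receive $\lfloor m'/2^{3e+13}\rfloor$
pebbles.

Each pebble arriving at $\br$ is produced by a binary tree of moves, and
different trees use disjoint sets of initial pebbles. Stop each tree the first
time one of its moves enters $K$. The resulting moves can be made in $G$, where
they add $\lfloor m'/2^{3e+13}\rfloor$ pebbles to $A$ using only pebbles from
outside $A$. Therefore $m'<2^{3e+13}(M+L)$, and the claim follows.

Finally, $M\le2^{3e+19}Q$ and $2e\le d+1$, so
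$m\le2^{6e+34}Q\le2^{4d+37}t$. Thus
\[ \sum_v|D(v)-1|\le z(D)+2m\le4m<2^{4d+40}t. \]
This completes the proof.~\Bx

\subsection{Algorithmic Results}\label{algos}

Theorem~\ref{main} leaves only polynomially many distributions to examine.

\begin{theorem}\label{algorithm}
Fix $d$ and $t$, and let $e=\lceil d/2\rceil$. Then $\pi_t(G)$ can be computed
in polynomial time for graphs of diameter at most $d$ and connectivity at least
$2^{e+17}/e$.
\end{theorem}

To test each distribution, we use an integer formulation of solvability due to
Watson~\cite{Watson} and to Milans and Clark~\cite{MC}. Give each ordered pair
of adjacent vertices a nonnegative integer, representing a number of moves. Let
$o(v)$ and $i(v)$ be the totals out of and into $v$. Let $b(\br)=t$, and
$b(v)=0$ for $v\ne\br$. Then $t$ pebbles can be moved to $\br$ if and only if
these integers can be chosen so that
\begin{equation}\label{balance}
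2o(v)-i(v)\le D(v)-b(v)\qquad\mbox{for all }v.
\end{equation}
(Cancelling a directed cycle of moves preserves~(\ref{balance}), and an acyclic
set of moves can be made in topological order.)

\begin{lemma}\label{test}
Whether $t$ pebbles can be moved to $\br$ can be decided by solving at most
$(n+1)^{m(D)+D(\br)}$ network flow problems.
\end{lemma}
\textbf{Proof}: Put $s(v)=\lfloor D(v)/2\rfloor$ and $c(v)=\lceil D(v)/2\rceil$
for $v\ne\br$, and put $s(\br)=D(\br)$ and $c(\br)=0$. For
$y:V\to\mathbb N$, consider the system
\begin{equation}\label{system}
o(v)\le c(v)+y(v),\qquad o(v)-i(v)\le s(v)-y(v)-b(v)\qquad(v\in V).
\end{equation}
For fixed $y$, finding an integer solution is a flow problem with vertex
capacities, supplies, and demands. Adding the two inequalities
gives~(\ref{balance}).

Conversely, suppose that~(\ref{balance}) holds, and take
$y(v)=\max\{o(v)-c(v),0\}$. The first inequality of~(\ref{system}) is clear. If
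$o(v)\ge c(v)$, the second is a restatement of~(\ref{balance}). Otherwise
$v\ne\br$, and it follows from $2(o(v)-i(v))\le D(v)$. Summing the second
inequality over $V$ gives $|y|\le|s|\le m(D)+D(\br)$. We try all such $y$.~\Bx

\noindent\textbf{Proof of Theorem~\ref{algorithm}}: Let $F=2^{4d+40}t$. List
the $n^{O(F)}$ distributions with $\sum_v|D(v)-1|<F$. By Theorem~\ref{main},
the list contains every distribution of at least $n$ pebbles that is not
$t$-fold solvable. It also contains one of $n-1$ pebbles that is not. So
$\pi_t(G)$ is one more than the largest size of a listed distribution that is
not $t$-fold solvable. Every listed distribution has $m(D)+D(\br)\le2F$ for
every root $\br$, so Lemma~\ref{test} tests it in polynomial time.~\Bx

Alc\'on, Gutierrez, and Hurlbert~\cite{AGHsplit} suggested that Class 0 graphs
of fixed diameter can be recognized in polynomial time.
Theorem~\ref{algorithm} confirms this above the connectivity threshold.

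\section{Extensions}\label{extensions}

In Section~\ref{arbitrary} we bound $\pi_t$ at every connectivity and give
matching examples. In Section~\ref{hardness} we prove that the algorithm cannot
be extended substantially below the threshold unless $\mathrm P=\mathrm{NP}$.
Section~\ref{questions} states what remains open.

\subsection{Graphs of Arbitrary Connectivity}\label{arbitrary}

\textbf{Definition}: The \emph{blow-up} $G[j]$ replaces each vertex of $G$ by a
clique of size $j$, and each edge by all edges between the two cliques.

If $G$ is $k$-connected, then $G[j]$ is $kj$-connected, since deleting fewer
than $kj$ vertices destroys fewer than $k$ of the cliques. Blowing up does not
increase the diameter or $\gamma_e$. Also,
\begin{equation}\label{blowup}
\pi_t(G)\le\pi_t(G[j]),
\end{equation}
because moves in $G[j]$ can be copied in $G$, skipping those made inside a
clique.

The path with $d$ edges has $t$-pebbling number at least $2^dt$. Its blow-up by
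$\lceil2^{e+17}/e\rceil$ satisfies the hypothesis of Theorem~\ref{main} and has
only $O(2^{d/2})$ vertices. So the additive term in that theorem must be linear
in $t$ and exponential in $d$.

\noindent\textbf{Definition}: Let $\pi_t(n,d,k)$ be the largest $t$-pebbling
number of a $k$-connected graph with $n$ vertices and diameter at most $d$.

\begin{theorem}\label{extremal}
Let $d\ge2$, $\ell=\lfloor d/2\rfloor$, $e=\lceil d/2\rceil$, and
$n\ge k(\ell+1)$. Then
\[ \max\left\{n,\ \frac{2^\ell-1}{k\ell}\,n-2^{\ell+1}\right\}
\le\pi_t(n,d,k)\le
\left\lceil\frac{2^{e+17}}{ke}\right\rceil n+2^{4d+40}t. \]
In particular, $\pi_t(n,d,k)-n$ is bounded in $n$ when $k\ge2^{e+17}/e$, and
grows linearly in $n$ when $k<(2^\ell-1)/\ell$.
\end{theorem}
\textbf{Proof}: For the upper bound, apply Theorem~\ref{main} to $G[j]$ with
$j=\lceil2^{e+17}/(ke)\rceil$, and use~(\ref{blowup}).

For the lower bound we blow up the trees used in~\cite{Bukh,HHH}. Take
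$g=\lfloor(n-k)/(k\ell)\rfloor$ paths of length $\ell$ with a common end. Blow
up this tree by $k$, and enlarge the central clique until there are $n$
vertices. The graph is $k$-connected and has diameter at most $d$. On each leg,
place $2^\ell-1$ pebbles on one vertex at the far end. No pebble can reach the
central clique, and $g\ge n/(k\ell)-2$.~\Bx

For smaller radii we obtain an analogue of Postle's domination
bound~\cite{Postle} in which connectivity reduces the coefficient of $n$.

\begin{theorem}\label{dom bound}
If $G$ is $k$-connected with diameter at most $d$, then for every $e\ge1$,
\[ \pi_t(G)\le\left\lceil\frac{2^{e+17}}{ke}\right\rceil n
+2^{d+2e+19}\,t\,\gamma_e(G). \]
\end{theorem}
\textbf{Proof}: By blowing up, we may assume that $G$ is $k$-connected with
$k=\lceil2^{e+17}/e\rceil$. Put $Q=2^dt$ and $\gamma=\gamma_e(G)$. Suppose that
$|D|\ge n+2^{2e+19}Q\gamma$ and that no vertex can receive $Q$ pebbles. Remove
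all pebbles from any $k+1$ vertices, which costs at most $2^{e+18}Q$ pebbles.
By~(\ref{potential}), the new distribution $D'$ has $k<z(D')\le2m(D')$ and
$m(D')\ge2^{2e+17}Q\gamma$. This contradicts Theorem~\ref{throughput}.~\Bx

\subsection{Hardness Below the Threshold}\label{hardness}

\begin{theorem}\label{hard}
There are absolute constants $\delta,\epsilon>0$ with the following property.
For all fixed positive integers $d$, $k$, and $t$ with
$k\le\delta\,2^{d/2}/d$, it is NP-hard to approximate $\pi_t(G)$ within a
factor $1+\epsilon$ on $k$-connected graphs of diameter at most $d$.
\end{theorem}

We use two known results. The first is a special case of Chung's formula for
trees.

\begin{lemma}[Chung~\cite{Chung}]\label{caterpillar}
Let a tree consist of a path $b_0,\dots,b_\ell$ and $j$ further leaves, each
attached to one of $b_0,\dots,b_{\ell-1}$. Then any $2^\ell t+j$ pebbles on the
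tree can bring $t$ pebbles to $b_0$.
\end{lemma}

\begin{theorem}[Alimonti and Kann~\cite{AK}; Chleb\'{\i}k and
Chleb\'{\i}kov\'a~\cite{CC}]\label{cubic}
For some $\epsilon_0>0$, it is NP-hard to approximate the independence number
of a cubic graph within a factor $1+\epsilon_0$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{hard}}: We take $\delta\le1/2$, which
forces $d\ge8$. Put $\ell=\lfloor d/2\rfloor-2$. Let $\Gamma$ be a cubic graph
with $N$ vertices and independence number $\alpha$.

Build a graph $H$ as follows. For each vertex $v$ of $\Gamma$, take a path
$b_{v,0},\dots,b_{v,\ell}$, called a \emph{leg}. For each edge $uv$ of
$\Gamma$, add a vertex $w_{uv}$ adjacent to $b_{u,0}$ and $b_{v,0}$. Finally,
add a vertex $\br$ adjacent to every $w_{uv}$. The graph $G=H[k]$ is
$k$-connected, has diameter at most $2\ell+4\le d$, and has
$n\le k(\ell+3)N$ vertices. With $Q=2^dt$, we show that
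\begin{equation}\label{gap}
2^{\ell+1}(N+\alpha)-N\ \le\ \pi_t(G)\ \le\
2^{\ell+1}(N+\alpha)+n+2^{\ell+4}Q.
\end{equation}

For the lower bound, we work in $H$ and use~(\ref{blowup}). Fix a maximum
independent set of $\Gamma$. Place $2^{\ell+2}-1$ pebbles on $b_{v,\ell}$ for
each $v$ in this set, and $2^{\ell+1}-1$ pebbles on $b_{v,\ell}$ for every
other $v$. Until some $w_{uv}$ holds two pebbles, no pebble enters a leg.
During that time, each leg of the first kind can send out at most one pebble,
and the other legs can send out none. So no $w_{uv}$ ever holds two pebbles,
and $\br$ cannot be reached.

For the upper bound, let $D$ be a distribution on $G$ that is not $t$-fold
solvable. Identify $H$ with a copy of it in $G$ that uses one vertex from each
clique. The vertex $\br$ cannot receive $Q$ pebbles. All other vertices outside
the blown-up legs are adjacent to $\br$. So the number of pebbles outside the
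legs exceeds the number of vertices there by less than $2Q$.

Let $y_v$ be the largest number of pebbles that can be brought to $b_{v,0}$
within its own blown-up leg. That leg has a spanning tree as in
Lemma~\ref{caterpillar}, so it holds fewer than $2^\ell(y_v+1)+k(\ell+1)$
pebbles. Write $y_v=4a_v+y'_v$ with $0\le y_v'\le3$, and let
$J=\{v:y'_v\ge2\}$.

Four pebbles on $b_{v,0}$ yield one on $\br$, so $\sum_va_v<Q$. Each edge of a
matching in $\Gamma[J]$ also yields a pebble on $\br$. Thus a maximal matching
in $\Gamma[J]$ has fewer than $Q$ edges, and $|J|<\alpha+2Q$. It follows that
\[ \sum_v(y_v+1)\le4Q+2N+2|J|\le2(N+\alpha)+8Q. \]
Adding up the pebbles inside and outside the legs gives~(\ref{gap}).

Our hypothesis on $k$ implies that $k(\ell+3)/2^{\ell+1}\le3\delta$.
By~(\ref{gap}), $\pi_t(G)/2^{\ell+1}$ therefore differs from $N+\alpha$ by at
most $3\delta N+8Q$. An approximation of $\pi_t(G)$ within a factor
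$1+\epsilon$ then determines $\alpha$ up to an additive error
$O((\delta+\epsilon)N+Q)$, with an absolute implied constant. Now $Q$ is fixed
and $\alpha\ge N/4$. If $\delta$ and $\epsilon$ are small enough in terms of
$\epsilon_0$, we obtain $\alpha$ within a factor $1+\epsilon_0$ for all large
$N$. Theorem~\ref{cubic} completes the proof.~\Bx

\subsection{Remaining Questions}\label{questions}

We have located the threshold only up to a constant factor, and have not tried
to optimize the constants. The degree of the polynomial in
Theorem~\ref{algorithm} depends on $d$ and $t$, and is very large. Also,
Theorem~\ref{hard} concerns the value of $\pi_t(G)$. It leaves open the
complexity of recognizing Class 0 graphs of fixed diameter and low
connectivity. We expect that no intermediate behavior occurs between our two
bounds.

\begin{conjecture}
For every $d$ and $k$, either $\pi_1(n,d,k)-n$ is bounded and $\pi(G)$ can be
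computed in polynomial time on $k$-connected graphs of diameter at most $d$, or
$\pi_1(n,d,k)-n$ grows linearly in $n$ and computing $\pi(G)$ on these graphs
is NP-hard.
\end{conjecture}

\end{document}
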